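\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ARI}{\mathsf{ARI}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\'Ecalle's dimorphy and the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B40, 11M32.}
\keywords{bimoulds, dimorphy, pentagon equation, flexion unit, Steinberg module}

\begin{document}

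\begin{abstract}
We prove that, in the universal flexion algebra, bialternality is equivalent to the linearized pentagon equation in every length. The same equivalence holds for moulds that vanish at infinity. The proof rests on a linear identity for the pentagon defect, which we call the lantern relation. For polynomial moulds we obtain only a partial result, and the Alekseev--Torossian conjecture is not settled here.
\end{abstract}
\maketitle

\section{Introduction}
The Grothendieck--Teichm\"uller, double shuffle and Kashiwara--Vergne Lie algebras are related by injections
\begin{equation}\label{eq:chain}
\mathfrak{grt}_1\hookrightarrow\mathfrak{dmr}_0\hookrightarrow\mathfrak{krv}_2 .
\end{equation}
The first is due to Furusho \cite{Fu}. The second was obtained by Schneps \cite{Sc25}, by Enriquez and Furusho \cite{EF}, and by Kawamura \cite{Ka}, who deduced it from \'Ecalle's senary relation for an arbitrary flexion unit. The structure of $\mathfrak{grt}_1$ has since been determined \cite{OA,Wi}. Alekseev and Torossian \cite{AT} conjectured that the composite \eqref{eq:chain} is bijective in weight at least two.

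By \cite[Theorems 1.2 and 3.5]{Ka}, dimorphic transportation turns the senary relation into push-invariance and twisted dimorphy into bialternality. Thus \eqref{eq:chain} has a linearized counterpart, which makes sense for arbitrary bimoulds. We reverse its first arrow on the flexion algebra. The terms used below are defined in \S\S\ref{sec:prel} and \ref{sec:units}.

\begin{theorem}[$=$ Theorem \ref{thm:flex}]\label{thm:A}
In the universal flexion algebra, an alternal push-invariant element of length $d\ge2$ is bialternal if and only if it satisfies the pentagon equation. Hence, for every flexion unit $\fE$, a bimould built from $\fE$ whose bialternality follows from the axioms of a unit satisfies the pentagon equation.
\end{theorem}

This is a case of a statement about arbitrary coefficients.

\begin{theorem}[$=$ Theorem \ref{thm:general}]\label{thm:B}
Let $V$ be a $\Q[\mathrm{GL}_d(\Z)]$-module in which no transvection fixes a non-zero vector. Then an equivariant, alternal and push-invariant mould with values in $V$ is bialternal if and only if it satisfies the pentagon equation.
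\end{theorem}

The pentagon defect $\alpha_\Phi$ of a mould $\Phi$ is a function on polygons whose edges carry one of two colours. The alternality of the swap says that it vanishes on polygons with just two changes of colour. The following identity, which does not involve the swap, lets us pass to the other polygons.

\begin{theorem}[$=$ Theorem \ref{thm:lantern}]\label{thm:C}
The pentagon defect of every alternal push-invariant mould satisfies the lantern relation \eqref{eq:lantern}.
\end{theorem}

These results fall short of the original problem in two ways. They do not reverse the second arrow of \eqref{eq:chain}. They also do not cover polynomial moulds, which are the ones relevant to multiple zeta values, because transvections fix non-zero polynomials. For these we prove the following.

\begin{theorem}[$=$ Theorem \ref{thm:poly}]\label{thm:D}
A polynomial bialternal mould satisfies the pentagon equation if and only if its defect vanishes whenever an edge of the polygon is set equal to zero.
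\end{theorem}

The closest earlier results describe double shuffle as a part of the pentagon equation. Furusho \cite{Fu}, and Howarth and Ren \cite{HR}, pair the defect with multiple polylogarithms, and Markarian \cite{Ma} uses a homological form of the equation. Proposition \ref{prop:two} is a linearized statement of the same kind. Our form of the pentagon equation comes from \cite{AT}. The description of double shuffle by bases of a lattice goes back to Goncharov \cite{Go}, and the link between partial fractions and the Steinberg module is used systematically in \cite{CRR}. To our knowledge, the lantern relation and the converse implication drawn from it have not appeared in print.

\section{Preliminaries}\label{sec:prel}
Fix $d\ge2$. Put $\Lambda=\Z^d$ and $\Gamma=\mathrm{GL}(\Lambda)$, and let $V$ be a $\Q$-vector space. The shuffle product of sequences is written $\sh$. The length of a sequence $\ba$ is $|\ba|$ and its reverse is $\overline{\ba}$. Functions of sequences are extended linearly.

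\subsection{Moulds on a lattice}
A \emph{mould} is a map $\Phi$ from the set of ordered bases $(u_1,\dots,u_d)$ of $\Lambda$ to $V$. If $V$ is a $\Gamma$-module and $\Phi(\gamma u_1,\dots,\gamma u_d)=\gamma\,\Phi(u_1,\dots,u_d)$ for all $\gamma\in\Gamma$, we call $\Phi$ \emph{equivariant}.

The length $d$ component of a bimould $B$ gives an equivariant mould. Indeed, view $\Lambda$ and its dual as the integral linear forms in the upper and lower variables, and put
\[
\Phi(u_1,\dots,u_d)=B\binom{u_1,\dots,u_d}{u_1^*,\dots,u_d^*},
\]
where $(u_i^*)$ is the dual basis.

A \emph{simplex} is an affine basis $(h_0,\dots,h_d)$ of $\Lambda$. We write
\[
\Phi[h_0,\dots,h_d]=\Phi(h_1-h_0,\dots,h_d-h_{d-1}).
\]
A function $f$ on the orderings of a finite set is \emph{alternal} if $f(\ba\sh\bb)=0$ whenever $\ba$ and $\bb$ are non-empty and $\ba\bb$ is an ordering. We say that $\Phi$ is
\begin{itemize}
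\item \emph{alternal} if $\Phi(u_1,\dots,u_d)$ is alternal in $u_1,\dots,u_d$;
\item \emph{push-invariant} if $\Phi[h_0,\dots,h_d]=\Phi[h_1,\dots,h_d,h_0]$;
\item \emph{swap-alternal} if $\Phi[h_0,h_1,\dots,h_d]$ is alternal in $h_1,\dots,h_d$;
\item \emph{bialternal} if it has all three properties.
\end{itemize}
For bimoulds these are the usual notions. In that case push-invariance follows from the other two properties, by \cite[Lemma 2.5.5]{Sc15}.

We use two classical facts \cite[Chapter 1]{Re}. First, $f$ is alternal if and only if $\sum_{\ba}f(\ba)\,\ba$ is a Lie element. Second, left-normed bracketing multiplies a Lie element of degree $d$ by $d$.

\begin{lemma}[Kleiss--Kuijf relations \cite{KK}]\label{lem:KK}
Let $f$ be a function on the orderings of a finite set, and let $z$ be an element of that set. Each of the following conditions, imposed for all orderings $\ba z\bb$, is equivalent to the alternality of $f$:
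\begin{align}
f(\ba z\bb)&=(-1)^{|\ba|}f\bigl(z(\overline{\ba}\sh\bb)\bigr),\label{eq:KK1}\\
f(\ba z\bb)&=(-1)^{|\bb|}f\bigl((\ba\sh\overline{\bb})z\bigr).\label{eq:KK2}
\end{align}
\end{lemma}
\begin{proof}
The brackets $[\cdots[[z,c_1],c_2],\dots,c_n]$ span the multilinear Lie elements. The coefficient of $\ba z\bb$ in such a bracket is $(-1)^{|\ba|}$ if $c_1\cdots c_n$ occurs in $\overline{\ba}\sh\bb$, and it is zero otherwise. So \eqref{eq:KK1} says exactly that $\sum f(\ba)\,\ba$ is a combination of these brackets. Reversing all words gives \eqref{eq:KK2}.
\end{proof}

\subsection{Coloured polygons}
A \emph{polygon} $W$ is a cyclic sequence of at least two distinct points of $\Lambda$, in which the edge from each vertex to the next is coloured $y$ or $w$. An edge from $h$ to $k$ has the vector $k-h$. We write $q(W)$ for the sum of the vectors of the $y$-edges. The vectors of the $w$-edges then add up to $-q(W)$.

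A vertex is a \emph{junction} if its two edges have different colours. The junctions cut $W$ into monochrome \emph{blocks}. The \emph{length} of a block is its number of edges. We call $W$ \emph{simplicial} if its vertices form a simplex and both colours occur.

Suppose that $W$ has at least three vertices and that $h$ is a junction. Remove $h$ and merge its two edges. We write $W^{h,+}$ for the result when the new edge gets the colour of the outgoing edge. We write $W^{h,-}$ when it gets the colour of the incoming edge. These are the \emph{contractions} of $W$, of sign $+$ and $-$.

A contraction shortens one of the two blocks at $h$ by one edge. If that block has length one, it disappears and its two neighbours fuse. Otherwise the lengths of all other blocks are unchanged.

A \emph{history} of a polygon $W$ with $n+1$ vertices is a chain of contractions
\[
W=W_n\to W_{n-1}\to\dots\to W_1
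\]
such that both colours occur in the two-gon $W_1$. Its \emph{sign} $\varepsilon$ is the product of the signs of the contractions. Its \emph{labels} are
\[
u_1=q(W_1),\qquad u_i=q(W_i)-q(W_{i-1})\quad(2\le i\le n).
\]
For $i\ge2$, the label $u_i$ is, up to sign, one of the two edges of $W_i$ that are merged. By induction, the labels generate the same subgroup of $\Lambda$ as the edges of $W$. In particular, they form a basis of $\Lambda$ when $W$ is simplicial.

\subsection{The pentagon equation}
\begin{definition}\label{def:defect}
Let $\Phi$ be alternal and push-invariant, and let $W$ be a simplicial polygon with vertices $h_0,\dots,h_d$. The \emph{pentagon defect} of $\Phi$ at $W$ is
\begin{equation}\label{eq:defect}
\alpha_\Phi(W)=\Phi[h_0,\dots,h_d]-\frac1d\sum_{\text{histories of }W}\varepsilon\,\Phi(u_1,\dots,u_d).
\end{equation}
We say that $\Phi$ \emph{satisfies the pentagon equation} if $\alpha_\Phi=0$.
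\end{definition}

The value $\alpha_\Phi(W)$ does not change when $W$ is translated. If $\Phi$ is equivariant, then $\alpha_\Phi(\gamma W)=\gamma\,\alpha_\Phi(W)$ for $\gamma\in\Gamma$.

The sum over histories is a coefficient of an iterated Poisson bracket. Let $S\subset\Lambda$ be finite. Give $\Q[y_{ab},w_{ab}\mid a,b\in S]$ the Lie--Poisson bracket
\[
\{y_{ab},y_{a'b'}\}=\delta_{ab'}y_{a'b}-\delta_{ba'}y_{ab'},
\]
with the same formula for the $w$'s and with $\{y_{ab},w_{a'b'}\}=0$. This bracket respects the $\Lambda$-grading $\deg y_{ab}=b-a$, $\deg w_{ab}=0$. Put
\[
H=\sum_{a,b\in S}y_{ab}w_{ba},
\]
and let $H_u$ be its component of degree $u$. A polygon $W$ with vertices in $S$ defines a monomial $m(W)$ of degree $q(W)$, with one factor $y_{ab}$ or $w_{ab}$ for each edge from $a$ to $b$.

\begin{lemma}\label{lem:poisson}
Let $W$ have $n+1$ vertices, all in $S$. The coefficient of $m(W)$ in
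\[
\{\cdots\{\{H_{u_1},H_{u_2}\},H_{u_3}\},\dots,H_{u_n}\}
\]
is the sum of the signs of the histories of $W$ with labels $u_1,\dots,u_n$.
\end{lemma}
\begin{proof}
The case $n=1$ is clear. Let $n\ge2$. We have
\[
\{y_{ab},H\}=\sum_{h\in S}(w_{ah}y_{hb}-y_{ah}w_{hb})=-\{w_{ab},H\}.
\]
The vertices of $W$ are distinct. So, for any polynomial $F$, the coefficient of $m(W)$ in $\{F,H\}$ is
\[
\sum_{h\text{ junction}}\bigl(\langle F,m(W^{h,+})\rangle-\langle F,m(W^{h,-})\rangle\bigr),
\]
where $\langle F,m\rangle$ is the coefficient of $m$ in $F$. Replacing $H$ by $H_u$ keeps just the contractions that lower $q$ by $u$. The claim follows by induction on $n$.
\end{proof}

\begin{remark}
We explain the name of the equation. Let $\psi(x,y)$ be a Lie polynomial of degree $d$ in $y$, and let $\Phi$ be its polynomial mould with respect to the generators $\mathrm{ad}(x)^ky$. Let $t$ be the derivation that multiplies an element of degree $u$ by $u$. Then $t^kH=\sum_uu^kH_u$. By Lemma \ref{lem:poisson}, the normalized sum over histories in \eqref{eq:defect} is the coefficient of $m(W)$ in $\psi(t,H)$.

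The first term of \eqref{eq:defect} is the coefficient of $m(W)$ in
\[
\Psi(x,y+w)-\Psi(x,y)-\Psi(x,w),
\]
where $\Psi$ is the cyclic word attached to $\Phi$. Up to sign conventions, $\alpha_\Phi=0$ is therefore the part of lowest depth of the identity $\mathrm d\Psi=\psi(t^{1,2},t^{2,3})$. This is how the pentagon equation is written for special derivations in \cite[\S4]{AT}. The proofs below use only Definition \ref{def:defect}.
\end{remark}

\section{The lantern relation}
Call a polygon $W$ \emph{balanced} if it has $d+2$ vertices and at least four junctions, its edges generate $\Lambda$, and $q(W)=0$.

The vector $q(W)$ is the alternating sum of the junctions. So each junction of a balanced polygon is an integral affine combination of the other junctions, and removing it leaves a simplex. Both colours survive a contraction, since each colour occupies at least two blocks. Hence every contraction of a balanced polygon is simplicial.

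\begin{theorem}\label{thm:lantern}
Let $\Phi$ be alternal and push-invariant. For every balanced polygon $W$, we have
\begin{equation}\label{eq:lantern}
\sum_{h\text{ junction of }W}\bigl(\alpha_\Phi(W^{h,+})-\alpha_\Phi(W^{h,-})\bigr)=0.
\end{equation}
\end{theorem}
\begin{proof}
The polygons $W^{h,+}$ and $W^{h,-}$ have the same vertices, so the first terms of \eqref{eq:defect} cancel. A history of $W$ is a contraction of $W$ followed by a history of that contraction. It therefore remains to prove that
\begin{equation}\label{eq:goal}
\sum_{\text{histories of }W}\varepsilon\,\Phi(u_1,\dots,u_d)=0,
\end{equation}
where $u_1,\dots,u_{d+1}$ are the labels.

Let $S$ be the vertex set of $W$. Let $\mathcal U$ be the finite set of tuples $(u_1,\dots,u_{d+1})$ of differences of elements of $S$ that generate $\Lambda$ and have sum zero. This set is stable under permutations. It contains the label sequence of every history of $W$, because $q(W)=0$. The first $d$ entries of a member of $\mathcal U$ form a basis of $\Lambda$.

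Consider the free associative algebra on symbols $e_u$, with coefficients in $V$. Put
\[
\psi_u=\sum_{(u_1,\dots,u_d,u)\in\mathcal U}\Phi(u_1,\dots,u_d)\,e_{u_1}\cdots e_{u_d}.
\]
By alternality, $\psi_u$ is a Lie element of degree $d$. Hence
\begin{equation}\label{eq:dynkin}
\sum_{\mathcal U}\Phi(u_1,\dots,u_d)\,[\cdots[e_{u_1},e_{u_2}],\dots,e_{u_{d+1}}]
=d\sum_u[\psi_u,e_u].
\end{equation}
For a tuple in $\mathcal U$, the coefficient of $e_{u_1}\cdots e_{u_{d+1}}$ in $\sum_u[\psi_u,e_u]$ is
\[
\Phi(u_1,\dots,u_d)-\Phi(u_2,\dots,u_{d+1}).
\]
This is zero by push-invariance, so \eqref{eq:dynkin} vanishes in the free Lie algebra. Now substitute $H_u$ for $e_u$ and take the coefficient of $m(W)$. By Lemma \ref{lem:poisson}, the result is \eqref{eq:goal}.
\end{proof}

The name refers to the lantern relation among the Dehn twists of a sphere with four holes. The elements $H$ and $t$ above play the role of two of these twists.

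\section{Polygons with two blocks}
A simplicial polygon with two blocks has the vertex sequence $(a,Y,b,Z)$. Here the edges from $a$ through $Y$ to $b$ have colour $y$, and those from $b$ through $Z$ to $a$ have colour $w$. The sequences $Y$ and $Z$ may be empty, and $|Y|+|Z|=d-1$.

\begin{proposition}\label{prop:two}
Let $\Phi$ be alternal and push-invariant. For the polygon $W=(a,Y,b,Z)$, we have
\begin{equation}\label{eq:two}
\alpha_\Phi(W)=\Phi[a,Y,b,Z]-(-1)^{|Z|}\,\Phi[a,\,Y\sh\overline Z,\,b].
\end{equation}
In particular, $\Phi$ is bialternal if and only if $\alpha_\Phi$ vanishes on all polygons with two blocks.
\end{proposition}
\begin{proof}
Every polygon in a history of $W$ has exactly two junctions. A contraction deletes one of them and moves that junction to a neighbouring vertex. Its sign is $-$ if the junction moves forward along the polygon and $+$ if it moves backward.

Let $a=p_0,p_1,\dots,p_r$ and $b=k_0,k_1,\dots,k_s$ be the successive positions of the two junctions, so that $r+s=d-1$. A history amounts to the following choices:
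\begin{itemize}
\item decompositions $Y=Y'Y''$ and $\overline Z=Z'Z''$;
\item a term $(p_1,\dots,p_r)$ of $Y'\sh Z'$ and a term $(k_s,\dots,k_1)$ of $Y''\sh Z''$;
\item an interleaving of the $r$ moves of the first junction with the $s$ moves of the second.
\end{itemize}
The forward moves are those into $Y'$ and into $Z''$. So the sign of the history is $(-1)^{|Y'|+|Z''|}$.

When the junctions are at $p_i$ and $k_j$, the value of $q$ is $k_j-p_i$. Thus $u_1=k_s-p_r$. As the interleaving varies, $(u_2,\dots,u_d)$ runs through the terms of $\ba\sh\bb$, where
\[
\ba=(p_r-p_{r-1},\dots,p_1-p_0),\qquad \bb=(k_{s-1}-k_s,\dots,k_0-k_1).
\]
By \eqref{eq:KK1},
\[
\Phi\bigl(u_1(\ba\sh\bb)\bigr)=(-1)^r\,\Phi(\overline{\ba},u_1,\bb)=(-1)^r\,\Phi[p_0,\dots,p_r,k_s,\dots,k_0].
\]
Since $r=|Y'|+|Z'|$, the total sign is $(-1)^{|Z|}$. The sum over histories is therefore
\[
(-1)^{|Z|}\sum_{Y=Y'Y'',\ \overline Z=Z'Z''}\Phi\bigl[a,\,(Y'\sh Z')(Y''\sh Z''),\,b\bigr].
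\]
A term of $Y\sh\overline Z$ has $d-1$ letters, so it can be cut into two pieces in $d$ ways. Hence it occurs exactly $d$ times in this sum, which proves \eqref{eq:two}.

For the last assertion, apply \eqref{eq:KK2} to the function $\Phi[a,\,\cdot\,]$ with $z=b$.
\end{proof}

\begin{remark}
For $|Z|=1$, the vanishing of \eqref{eq:two} is the shuffle relation with a single letter for the swap. This is the linearization of the weak double shuffle relation, which Kawamura and Maesaka \cite{KM} identify with the Kashiwara--Vergne condition. So the three terms of \eqref{eq:chain} correspond to the vanishing of $\alpha_\Phi$ on all polygons, on those with two blocks, and on those with two blocks and $|Z|=1$.
\end{remark}

\section{From dimorphy to the pentagon equation}
A \emph{transvection} is an element of $\Gamma$ of the form
\[
\tau(x)=x-\lambda(x)D,
\]
where $D\in\Lambda$ and $\lambda\in\mathrm{Hom}(\Lambda,\Z)$ are non-zero and $\lambda(D)=0$.

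\begin{proposition}\label{prop:rigid}
Let $\Phi$ be bialternal, and suppose that $\alpha_\Phi\ne0$. Then there are a simplicial polygon $W$, a transvection $\tau(x)=x-\lambda(x)D$ and an edge $e$ of $W$ such that
\[
\alpha_\Phi(\tau W)=\alpha_\Phi(W)\neq0\qquad\text{and}\qquad\lambda(e)=1.
\]
\end{proposition}
\begin{proof}
Let $2j$ be the least number of blocks of a polygon on which $\alpha_\Phi$ is non-zero. By Proposition \ref{prop:two}, we have $j\ge2$. Among the polygons with $2j$ blocks and non-zero defect, let $\ell$ be the greatest length of a block. Choose such a polygon $W$ with a block $B$ of length $\ell$. Let $a_0,\dots,a_\ell$ be the vertices of $B$, and let $c$ be its colour.

Let $D$ be the sum of the edges of colour $c$ outside $B$. It is an alternating sum of $2j-2\ge2$ distinct vertices, and none of them lies on $B$. In particular, $D\ne0$.

Put $a_{\ell+1}=a_0-D$. This point is not a vertex of $W$, since the vertices are affinely independent. Form a polygon $W^\sharp$ by extending $B$ to a block $B^\sharp$ with vertices $a_0,\dots,a_\ell,a_{\ell+1}$. The following edge now starts at $a_{\ell+1}$, and all other vertices are kept. The edges of colour $c$ in $W^\sharp$ add up to
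\[
(a_{\ell+1}-a_0)+D=0,
\]
so $W^\sharp$ is balanced.

We apply \eqref{eq:lantern} to $W^\sharp$. Consider a contraction that shortens a block other than $B^\sharp$. If that block disappears, the result has $2j-2$ blocks, and its defect is zero by the choice of $j$. Otherwise the result has $2j$ blocks, one of which has length $\ell+1$, and its defect is zero by the choice of $\ell$.

Only the two contractions that shorten $B^\sharp$ remain. The one at $a_{\ell+1}$ has sign $+$ and gives $W$. The one at $a_0$ has sign $-$ and gives the polygon $W'$ in which $B$ is replaced by a block with vertices $a_1,\dots,a_{\ell+1}$. Hence
\[
\alpha_\Phi(W')=\alpha_\Phi(W).
\]

The polygon $W'$ has the same block lengths as $W$. Its other blocks of colour $c$ are those of $W$, so it has the same vector $D$. We may therefore repeat the argument, with $a_{i+\ell+1}=a_i-D$. After $\ell+1$ steps, we reach the polygon obtained from $W$ by translating all vertices of $B$ by $-D$ and leaving the others fixed.

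Let $\widetilde\lambda$ be the affine function on $\Lambda$ that equals $1$ on the vertices of $B$ and $0$ on the other vertices of $W$. Let $\lambda$ be its linear part. Then $\lambda(D)=0$, and $\lambda(e)=1$ for the edge $e$ entering $a_0$. The polygon just reached is the image of $W$ under $h\mapsto h-\widetilde\lambda(h)D$. It is thus a translate of $\tau W$, and the proposition follows.
\end{proof}

\begin{theorem}\label{thm:general}
Let $V$ be a $\Q[\Gamma]$-module in which no transvection fixes a non-zero vector. Let $\Phi$ be an equivariant, alternal and push-invariant mould with values in $V$. Then $\Phi$ is bialternal if and only if it satisfies the pentagon equation.
\end{theorem}
\begin{proof}
The pentagon equation implies bialternality by Proposition \ref{prop:two}. Conversely, suppose that $\Phi$ is bialternal and $\alpha_\Phi\neq0$. Proposition \ref{prop:rigid} gives
\[
\tau\,\alpha_\Phi(W)=\alpha_\Phi(\tau W)=\alpha_\Phi(W)\ne0,
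\]
contrary to the hypothesis on $V$.
\end{proof}

\begin{corollary}\label{cor:decay}
Let $M(u_1,\dots,u_d)$ be a bialternal mould of one of the following two kinds:
\begin{enumerate}
\item a continuous function on $\mathbb R^d$ that tends to zero at infinity;
\item a linear combination of fractions $1/(l_1\cdots l_d)$, where in each fraction $l_1,\dots,l_d$ are independent rational linear forms.
\end{enumerate}
Then $M$ satisfies the pentagon equation.
\end{corollary}
\begin{proof}
In each case the functions in question form a $\Gamma$-module. Let $f$ be such a function, fixed by a transvection. Then
\[
f(\xi)=f\bigl(\xi+nD(\xi)\lambda\bigr)
\]
for generic $\xi\in\mathrm{Hom}(\Lambda,\mathbb R)$ and all $n\in\Z$. The right-hand side tends to zero as $n\to\infty$. In case (2), this holds because at least one form $l_i$ in each fraction is non-zero at $\lambda$. So $f$ vanishes on a dense set, and $f=0$. Now apply Theorem \ref{thm:general}.
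\end{proof}

\section{Flexion units}\label{sec:units}
A \emph{flexion unit} \cite{Ec} is a bimould $\fE$ of length one that is odd and satisfies the tripartite relation
\[
\fE\binom{u_1}{v_1}\fE\binom{u_2}{v_2}
=\fE\binom{u_1+u_2}{v_1}\fE\binom{u_2}{v_2-v_1}+\fE\binom{u_1+u_2}{v_2}\fE\binom{u_1}{v_1-v_2}.
\]

Let $\mathfrak S$ be the $\Q[\Gamma]$-module spanned by symbols $\langle u_1,\dots,u_d\rangle$, one for each basis of $\Lambda$. We require the symbol to be symmetric, to be odd in each entry, and to satisfy
\[
\langle u_1,u_2,u_3,\dots\rangle=\langle u_1+u_2,u_2,u_3,\dots\rangle+\langle u_1+u_2,u_1,u_3,\dots\rangle .
\]
The axioms of a unit give an equivariant map from $\mathfrak S$ to bimoulds of length $d$, namely
\begin{equation}\label{eq:realize}
\langle u_1,\dots,u_d\rangle\longmapsto\prod_{i=1}^d\fE\binom{u_i}{u_i^*}.
\end{equation}
The length $d$ part of \'Ecalle's flexion algebra $\mathrm{Flex}(\fE)$ is spanned by products of this form.

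We call $\mathfrak S$ the length $d$ part of the \emph{universal flexion algebra}. An element $s\in\mathfrak S$ is identified with the equivariant mould whose value on the standard basis is $s$. To say that $s$ is bialternal means that the bialternality of its image under \eqref{eq:realize} follows from the axioms of a unit.

Recall that the Tits building of $\Lambda\otimes\Q$ is the complex of flags of proper non-zero subspaces. It has dimension $d-2$, and its reduced rational homology in that degree is the Steinberg module $\St$. Bykovskii's theorem \cite{By} (see also \cite{CP}) presents $\St$ by symbols $[u_1,\dots,u_d]$ attached to the bases of $\Lambda$. These are antisymmetric and even in each entry, and the only further relation is
\[
[u_1,u_2,\dots]=[u_1+u_2,u_2,\dots]-[u_1+u_2,u_1,\dots].
\]
Multiplying each symbol by the determinant of its basis, we obtain an isomorphism
\begin{equation}\label{eq:St}
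\mathfrak S\simeq\St\otimes\det .
\end{equation}

\begin{lemma}\label{lem:St}
Let $E$ be any $\Q[\Gamma]$-module. Then no transvection fixes a non-zero vector of $\St\otimes E$.
\end{lemma}
\begin{proof}
An element of $\St\otimes E$ is a reduced cycle of top dimension on the building, with coefficients in $E$. Suppose that it is fixed by $\tau(x)=x-\lambda(x)D$. Then its support is a finite set of flags that is stable under $\tau$. Since $\tau^n-1=n(\tau-1)$, a subspace stable under $\tau^n$ for some $n\ge1$ is stable under $\tau$. So the cycle lies in the subcomplex $X$ of flags of $\tau$-stable subspaces.

A $\tau$-stable subspace $U$ either contains $D$ or lies in $\ker\lambda$. If $U$ is proper and non-zero, then in both cases $U+\Q D$ is again proper and $\tau$-stable. The inclusions
\[
U\subset U+\Q D\supset\Q D
\]
now show that $X$ is contractible. As $X$ has dimension at most $d-2$, it carries no non-zero reduced cycle of that dimension.
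\end{proof}

\begin{theorem}\label{thm:flex}
An alternal push-invariant element of $\mathfrak S$ is bialternal if and only if it satisfies the pentagon equation. In that case, for every flexion unit $\fE$, its image under \eqref{eq:realize} satisfies the pentagon equation.
\end{theorem}
\begin{proof}
The first statement follows from \eqref{eq:St}, Lemma \ref{lem:St} and Theorem \ref{thm:general}. The second follows because \eqref{eq:realize} is linear and equivariant.
\end{proof}

For the polar unit no hypothesis of formal bialternality is needed, and the result passes to twisted dimorphy. We use the notation of \cite{Ka}.

\begin{corollary}
Let $\fE\binom uv=1/u$. Let $B\in\ARI_{\underline{\mathsf{al}}/\underline{\mathfrak{ol}}}$ have all its components in $\mathrm{Flex}(\fE)$. Then $B=\mathsf{adari}(\mathfrak{ess})(A)$ for a bimould $A$ whose components of length at least two satisfy the pentagon equation.
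\end{corollary}
\begin{proof}
By \cite[Theorem 3.5 and Lemma 3.3]{Ka}, the bimould $A=\mathsf{adari}(\mathfrak{ess})^{-1}(B)$ is bialternal and push-invariant. The flexion algebra contains the components of $\mathfrak{ess}$ and is closed under the flexion operations \cite{Ec}. So the components of $A$ lie in $\mathrm{Flex}(\fE)$, and Corollary \ref{cor:decay} (2) applies to them.
\end{proof}

\section{Polynomial moulds}
Let $V=\mathrm{Sym}(\Lambda\otimes\Q)$. The equivariant moulds with values in $V$ are the polynomial moulds of length $d$. Each edge of a polygon is a linear element of $V$, so it makes sense to ask whether it divides the defect.

\begin{theorem}\label{thm:poly}
Let $\Phi$ be a polynomial bialternal mould. Then $\Phi$ satisfies the pentagon equation if and only if, for every simplicial polygon $W$, the polynomial $\alpha_\Phi(W)$ is divisible by each edge of $W$.
\end{theorem}
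\begin{proof}
Necessity is clear. For sufficiency, suppose that $\alpha_\Phi\ne0$, and take $W$, $\tau$ and $e$ as in Proposition \ref{prop:rigid}. Since $\lambda(e)=1$, we have $\Lambda=\Z e\oplus\ker\lambda$. The transvection $\tau$ fixes $\ker\lambda$ pointwise and sends $e$ to $e-D$, where $D$ is a non-zero element of $\ker\lambda$.

Regard $\alpha_\Phi(W)$ as a polynomial in $e$ with coefficients in $\mathrm{Sym}(\ker\lambda\otimes\Q)$. It is periodic with period $D$, so it does not depend on $e$. Being non-zero, it is not divisible by $e$.
\end{proof}

\begin{remark}
We do not know whether the divisibility in Theorem \ref{thm:poly} always holds. If it does, the linearized double shuffle equations imply the linearized pentagon equation in every depth. The method does not reach the second arrow of \eqref{eq:chain}: for a polygon with two blocks, the vector $D$ in the proof of Proposition \ref{prop:rigid} is zero, and no transvection arises.
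\end{remark}

\end{document}
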